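# Orthonormal Strichartz estimates on scattering manifolds with trapped geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoshiya proved global-in-time orthonormal Strichartz estimates on nontrapping scattering manifolds. We extend them to manifolds with trapping. For thin hyperbolic trapped sets without conjugate points we obtain the sharp Euclidean summability exponents. When conjugate points are allowed, and for normally hyperbolic trapping, we obtain every exponent below the sharp one. The second result needs no curvature hypothesis and appears to be new even for a single function.

## 1. Introduction

Let $(M,g)$ be a connected scattering manifold of dimension $d\ge3$. Thus $M$ is complete, and outside a compact set it is $(R_0,\infty)_r\times Y$ with $Y$ compact and $g=dr^2+r^2\mathfrak h(r)$. The metrics $\mathfrak h(r)$ are smooth in $1/r$ up to $1/r=0$. Let $\langle r\rangle$ be a smooth positive function equal to $r$ near infinity.

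Put $P=-\Delta_g$ and $H=P+V$. We assume that $V$ is real and smooth, that $|V|+|\nabla V|\lesssim\langle r\rangle^{-3}$, and that for each $\mu_0$

$$\sup_{\operatorname{Re}z\le\mu_0,\ z\notin\mathbb R}\|\langle r\rangle^{-3/2}(H-z)^{-1}\langle r\rangle^{-3/2}\|<\infty. \tag{V}$$

This holds for $V=0$ [BR]. It is the bounded-energy part of the estimate from [ZZ] used in [Ho1], where $H$ has no nonpositive eigenvalue and no zero resonance.

Throughout,

$$\frac2q=d\Big(\frac12-\frac1p\Big),\quad 2<p<\frac{2d}{d-2},\quad p_*=\frac{2(d+1)}{d-1},\quad \beta_*=\min\Big\{\frac{2p}{p+2},\frac q2\Big\}.$$

We study the following estimate for orthonormal systems $(f_j)$ in $L^2(M)$:

$$\Big\|\sum_j\nu_j|e^{-itH}f_j|^2\Big\|_{L^{q/2}(\mathbb R;L^{p/2}(M))}\lesssim\|\nu\|_{\ell^\beta}. \tag{1.1}$$

### Known results

On $\mathbb R^d$, (1.1) holds with $\beta=\beta_*$ for $p<p_*$ and with $\beta<\beta_*$ otherwise. It fails for $\beta>\beta_*$, and for $(p,\beta)=(p_*,\beta_*)$ [FLLS, FS1, FS2]. Hadama and Toyoshima [HT] recently proved the case $\beta=\beta_*$ for $p>p_*$, and the restricted-type estimate at $p_*$, for every propagator satisfying the Keel–Tao hypotheses. See also Gong [Go].

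Hoshiya [Ho1, Theorem 1.3] proved (1.1) on **nontrapping** scattering manifolds, with $\beta=\beta_*$ for $p<p_*$ and $\beta<\beta_*$ otherwise. He deduced kinetic Strichartz estimates by a semiclassical limit and showed that a stable periodic geodesic destroys the sharp estimates. He left mild trapping open, because Littlewood–Paley arguments are not effective for orthonormal systems [Ho1, Remark 2.2]. Convex cocompact manifolds of constant curvature are treated in [Ho3].

For one function, Burq, Guillarmou and Hassell [BGH] proved lossless estimates with trapping, assuming a pressure condition and negative curvature around the trapped set. Global versions are in [BM, ZZ]. Huang, Sogge, Tao and Zhang [HSTZ] proved logarithmic-time estimates in nonpositive curvature and removed the pressure condition for negatively curved surfaces. See [Zh] for conic ends. These curvature hypotheses exclude conjugate points on trapped geodesics.

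### New results

Let $\phi_t$ be the geodesic flow on $S^*M$, and let $K$ be the compact set of points with bounded orbit. Consider three conditions.

**(H)** Either $K=\emptyset$, or all of the following hold: $K$ is a hyperbolic set; the topological pressure $\mathcal P$ of $-\frac12\log|\det d\phi_1|_{E^u}|$ for $\phi_1|_K$ is negative; the geodesics in $K$ have no conjugate points.

**(R)** For each compact subset of $M$ there is $\Gamma\in C^\infty(M;[0,1])$, vanishing on that set and equal to $1$ near infinity, such that for large $\lambda$
$$\|(P-i\lambda^2\Gamma-\lambda^2)^{-1}\|\lesssim\lambda^{-1}\log\lambda .$$

**(E)** For each compact $\mathcal C\subset S^*M$ there is $c>0$ such that $\|d\phi_t(\rho)\|\ge ce^{c|t|}$ whenever $\rho,\phi_t\rho\in\mathcal C$.

**Theorem 1.**

(a) *Assume (H). Then (1.1) holds with $\beta=\beta_*$ for all $p\ne p_*$. For $p=p_*$ it holds with the Lorentz norm $\|\nu\|_{\ell^{\beta_*,1}}$ on the right.*

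(b) *Assume (R) and (E). Then (1.1) holds for all $p$ and all $1\le\beta<\beta_*$.*

Conditions (R) and (E) hold in each of the following cases.

1. $K=\emptyset$. Here (R) is the standard nontrapping bound.
2. $K$ is hyperbolic and $\mathcal P<0$. Here (R) is due to Nonnenmacher and Zworski [NZ1]; see also [Da].
3. The cone over $K$ is a smooth symplectic submanifold of $T^*M$ and is normally hyperbolic, with the normal rates dominating the tangential ones. Here (R) is due to [WZ, NZ2].

To check (E), note that an orbit segment with ends in $\mathcal C$ lies in any prescribed neighbourhood of $K$, except for initial and final pieces of bounded length. In cases 2 and 3, an expanding invariant cone field around the unstable bundle extends to such a neighbourhood. In particular, (H) implies (R) and (E).

Part (a) contains Hoshiya's theorem and settles the case left open in his remark. It applies, for example, to the manifolds of [BGH]: convex cocompact hyperbolic manifolds with limit set of dimension less than $(d-1)/2$, modified to have conic ends. When $K=\emptyset$, the endpoints in (a) already follow from [HT] and [HZ]; the new content is $K\neq\emptyset$.

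With $\beta=1$, part (b) removes the curvature hypothesis from the lossless estimates of [BGH, BM] on scattering manifolds. It also covers $\mathbb R\times S^{d-1}$ with the metric $d\varrho^2+(1+\varrho^2)d\omega^2$, where every trapped geodesic has conjugate points. We do not obtain $\beta=\beta_*$ in (b), and we do not treat the Keel–Tao endpoint $q=2$.

Let $\Phi_s$ be the Hamiltonian flow of $|\xi|_g^2$. Hoshiya's semiclassical limit now gives kinetic estimates with trapping.

**Corollary 2.** *Under (H), for $p<p_*$,*
$$\Big\|\int_{T_x^*M}F\circ\Phi_{-s}\,d\xi\Big\|_{L^{q/2}_sL^{p/2}_x}\lesssim\|F\|_{L^{2p/(p+2)}(T^*M)}.$$

As in [BGH], we use local smoothing to reduce to time windows of length $h\log(1/h)$ at frequency $1/h$. We put all frequencies and all windows into one operator and apply the orthonormal theory to that operator. This avoids summing orthonormal estimates over frequencies. For (a) we prove a dispersive estimate for it. For (b) we instead combine a refined Strichartz inequality with the uncertainty principle.

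## 2. Tools

### Schatten bounds

Fix exponents as in Theorem 1; we may assume $\beta>1$. Put $1/\tilde q=1/2-1/q$ and $1/\tilde p=1/2-1/p$. Let $\mathfrak S$ be the Schatten class $\mathfrak S^{2\beta'}$, or $\mathfrak S^{2\beta',\infty}$ for the restricted-type estimate.

A *family* is a bounded, strongly measurable function $S(t):\mathcal H\to L^2(M)$, where $\mathcal H$ is a separable Hilbert space. We call it *good* if

$$\|WS\|_{\mathfrak S(\mathcal H\to L^2(\mathbb R\times M))}\lesssim\|W\|_{L^{\tilde q}_tL^{\tilde p}_x}$$

for bounded, compactly supported $W$. By the duality principle [FS1], (1.1) says that $e^{-itH}$ is good. Finite sums of good families are good.

We call $S$ *dispersive* if $\|S(t)S(t')^*\|_{L^1\to L^\infty}\lesssim|t-t'|^{-d/2}$. We use two known results.

**(T1)** Dispersive families are good, for all the exponents of Theorem 1(a) and (b) [HT, Theorem 1.4 and Corollary 1.6].

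**(T2)** On a nontrapping scattering manifold, $e^{-itP}$ is a finite sum of dispersive families [HZ]; see [Ho1, §2.1].

In [HT] the family is strongly continuous. Ours have sharp time cutoffs, but we always bound the sum of the absolute values of their kernels. So we may use continuous minorants of the cutoffs and pass to the limit by Fatou's lemma.

The next lemma is a form of the smooth perturbation method, used for orthonormal systems in [Ho2].

**Lemma 2.1.** *Let $S$ be good and let $\mathcal K$ be a Hilbert space. Let $\mathcal Z:\mathcal H\to L^2(\mathbb R;\mathcal K)$ and $\mathcal F:\mathcal H_0\to L^2(\mathbb R;\mathcal K)$ be bounded. Then $S(t)\mathcal Z^*\mathbf 1_{(-\infty,t)}\mathcal F$ is good.*

*Proof.* We have $\|WS\mathcal Z^*\|_{\mathfrak S}\lesssim\|W\|$. The operator $G\mapsto W(t)S(t)\mathcal Z^*\mathbf 1_{(-\infty,t)}G$ is the strong limit of the block-triangular truncations of $WS\mathcal Z^*$ along finer and finer partitions of $\mathbb R$. These truncations are uniformly bounded on $\mathfrak S^a$ for $1<a<\infty$ [GK, Chapter III], and on $\mathfrak S^{a,\infty}$ by interpolation. ∎

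Subtracting $S(t)\mathcal Z^*\mathbf 1_{(-\infty,0)}\mathcal F$ gives the same statement for Duhamel integrals from $0$ to $t$.

### Semiclassical facts

Write $1=\sum_{k\ge0}\varphi_k$, where $\varphi_0$ is a low-energy cutoff and $\varphi_k=\varphi(h^2P)$ for $k\geq1$. Here $h=h_k=2^{-k}$ and $\varphi\in C_c^\infty((1/4,4))$ is real. Let $\Pi_k$ be the spectral projection of $P$ onto the support of $\varphi_k$. Put $U(s)=e^{-ishP}$.

Cover the compact region under consideration by finitely many charts in which the volume form is $dx$. Let $Q$ be a classical pseudodifferential operator of order zero, with kernel supported in a fixed compact part of a chart. Put $A=\chi'\tilde\varphi(h^2P)$, where $\chi'$ is a larger cutoff in that chart and $\tilde\varphi\in C_c^\infty((0,\infty))$ equals $1$ near $\operatorname{supp}\varphi$.

For small $\delta_0\le 1/2$ and $|s|\le2\delta_0$, the short-time parametrix [BGT] gives

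$$Q\varphi_kU(s)f=(2\pi h)^{-d}\int e^{i\Psi(s,x,\xi)/h}a(s,x,\xi)\,\widehat{Af}(\xi/h)\,d\xi+O(h^\infty)\|f\|. \tag{2.1}$$

Here $a$ is bounded in $C_c^\infty$, $\partial_s\Psi+|\partial_x\Psi|_g^2=0$, and $\Psi|_{s=0}=x\cdot\xi$.

Let $K_k(t,x,y)$ be the kernel of $Q\varphi_k^2e^{-itP}Q^*$. For $|t|\le\delta_0h$, stationary phase gives $|K_k|\lesssim\min(h^{-d},|t|^{-d/2})$. If also $|t|\ge h^2$ and $|x-y|$ is not comparable to $|t|/h$, nonstationary phase gives $|K_k|\lesssim h^d|t|^{-d}$. Hence

$$\sum_{k:\ |t|\le\delta_0h_k}|K_k(t,x,y)|\lesssim|t|^{-d/2}. \tag{2.2}$$

We also use Egorov's theorem for $|s|\le\varepsilon\log(1/h)$, with $\varepsilon$ small ([Zw, Chapter 11], [DG]). Its proof applies because $M$ has bounded geometry. For $b\in C_c^\infty(T^*M)$, the operator $U(-s)\operatorname{Op}_h(b)U(s)$ is pseudodifferential modulo $O(h^\infty)$. Its symbol is supported in $\Phi_{-s}(\operatorname{supp}b)$, has derivatives $O(h^{-C\varepsilon|\alpha|})$, and equals $b\circ\Phi_s+O(h^{1-C\varepsilon})$.

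## 3. Smoothing estimates

In this section we assume (R). Enlarge $R_0$ so that $\operatorname{Hess}r\ge\frac1{2r}(g-dr^2)$ for $r\ge R_0$, and put $R_1=R_0+2$. For $u\in C_c^\infty(M)$ and $\mu\in\mathbb R$ write

$$F=(P-\mu)u,\qquad N=\|u\|\,\|F\|,\qquad \lambda=\max(\mu,0)^{1/2}.$$

By Kato's theory [RS, §XIII.7], if $\|Bu\|^2\le\kappa N$ for all $u$ and all $\mu$ in an interval $I$, then
$$\int_{\mathbb R}\|Be^{-itP}\mathbf 1_I(P)f\|^2dt\lesssim\kappa\|f\|^2.$$

For real functions $m$ and $\mathfrak a$, integration by parts gives

$$\int m(|\nabla u|^2-\mu|u|^2)=\operatorname{Re}\int mF\bar u+\tfrac12\int(\Delta m)|u|^2, \tag{3.1}$$

$$2\int\operatorname{Hess}\mathfrak a(\nabla u,\nabla\bar u)=\operatorname{Re}\int\bar F(2\nabla\mathfrak a\cdot\nabla u+u\Delta\mathfrak a)+\tfrac12\int(\Delta^2\mathfrak a)|u|^2. \tag{3.2}$$

These imply

$$\int_{r>R_1}r^{-2}(|\nabla u|^2+\lambda^2|u|^2)\lesssim(1+\lambda)N+\|\langle r\rangle^{-1}u\|^2. \tag{3.3}$$

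Indeed, if $\|F\|\ge\lambda^2\|u\|$, then $\|\nabla u\|^2+\lambda^2\|u\|^2\le3N$. Otherwise $\|\nabla u\|\le2\lambda\|u\|$. In that case take $\mathfrak a(r)$ convex, zero for $r\le R_0$, with $\mathfrak a''=r^{-2}$ for $r\ge R_0+1$. Then $\operatorname{Hess}\mathfrak a\ge0$ everywhere, $\operatorname{Hess}\mathfrak a\gtrsim r^{-2}g$ for $r\ge R_0+1$, and $\Delta^2\mathfrak a=O(r^{-3})$. So (3.2) bounds the gradient term. Identity (3.1), with $m$ a cutoff of $r^{-2}$, bounds the other term.

**Lemma 3.1.** *For all real $\mu$,*
$$\|\langle r\rangle^{-1}u\|^2\lesssim\frac{\log(2+\lambda)}{1+\lambda}\,N.$$
*Moreover, $\int_{\mathbb R}\|\langle r\rangle^{-3/2}e^{-itH}f\|^2dt\lesssim\|f\|^2$.*

*Proof.* By [BR] and the limiting absorption principle, $\langle r\rangle^{-1}(P-z)^{-1}\langle r\rangle^{-1}$ is uniformly bounded for $\operatorname{Re}z\le\mu_0$. Thus $\|\langle r\rangle^{-1}u\|^2\lesssim\eta^{-1}\|F\|^2+\eta\|u\|^2$ for every $\eta>0$. Optimizing in $\eta$ proves the claim for $\mu\le\mu_0$.

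Now let $\lambda$ be large. Put $T=\lambda^{-1}\log\lambda$ and $R_\pm=(P\pm i\lambda^2\Gamma-\lambda^2)^{-1}$, with $\Gamma=0$ on $\{r\le R_1+3\}$. We first prove a square-root bound of the kind found in [DV]: for $\tilde\chi\in C_c^\infty(\{r>R_1\})$,

$$\|R_-\tilde\chi\|^2=\|\tilde\chi R_+\|^2\lesssim T/\lambda. \tag{3.4}$$

Let $v=R_+G$ with $\|G\|=1$. Then $\|v\|\lesssim T$ and $\|\nabla v\|\lesssim\lambda T$. Taking the imaginary part of $\langle G,v\rangle$ gives $\lambda^2\int\Gamma|v|^2\lesssim T$. The damping does not contribute to (3.1), so taking $m=\Gamma$ gives $\int\Gamma|\nabla v|^2\lesssim T$. Its contribution to (3.2) is therefore $O(\lambda T)$. The proof of (3.3) now yields $\lambda^2\|\tilde\chi v\|^2\lesssim\lambda T$, which is (3.4).

Take $\chi=1$ on $\{r\le R_1+1\}$, supported in $\{r\le R_1+2\}$. Then $\chi u=R_-(\chi F+[P,\chi]u)$. Pairing with $\chi u$ and using (3.3) and (3.4), we get

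$$\|\chi u\|^2\lesssim TN+(T/\lambda)\big(\lambda N+\|\langle r\rangle^{-1}u\|^2\big).$$

Add $\lambda^{-2}$ times (3.3) and absorb the last term. This proves the first claim.

The argument for large $\lambda$ also applies to $H$. Indeed, (R) is stable under bounded perturbations, and $V$ adds only $O(\|\langle r\rangle^{-1}u\|^2)$ to (3.1) and (3.2). Together with (V) and Kato's theory, this proves the second claim. ∎

The next estimate is a global-in-time form of the half-angular smoothing of [HTW].

**Lemma 3.2.** $\displaystyle\int_{R_1+1}^\infty r^{-2}\|u(r)\|_{H^{1/2}(Y)}^2\,r^{d-1}dr\lesssim N.$

*Proof.* If $\|F\|\ge\lambda^2\|u\|$, use $\|\nabla u\|^2\le 2N$ and Lemma 3.1. Otherwise $\lambda>0$ and
$$\|\nabla u\|+\|\langle r\rangle^{-1}u\|\lesssim\lambda\|u\|.$$

Write the volume form as $J\,dr\,d\mathfrak h(\infty)$ and put $\Lambda=(1-\Delta_{\mathfrak h(\infty)})^{1/2}$. Then

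$$J^{1/2}PJ^{-1/2}=-\partial_r^2+r^{-2}(\Lambda^2+c_d)+G,\qquad G=r^{-3}E(r),$$

where $E$ and $r\partial_rE$ are bounded families of symmetric second-order operators on $Y$. Let $v=\zeta(r)J^{1/2}u$, where $\zeta$ rises from $0$ to $1$ on $[R_1,R_1+1]$. With norms taken in $L^2(Y)$, put $\mathcal D=\|v_r\|+r^{-1}\|\Lambda v\|$. By Lemma 3.1 and (3.3),

$$\int r^{-2}\|v\|^2dr\lesssim N,\qquad\int r^{-2}\mathcal D^2dr\lesssim(1+\lambda)N. \tag{3.5}$$

Pair the equation for $v$ with $2fv_r$, where $f=\lambda r(\lambda r+\Lambda)^{-1}$, and take real parts. Note that $0\le rf'\le f\le\min(1,\lambda r\Lambda^{-1})$. The part $-\partial_r^2+r^{-2}\Lambda^2-\lambda^2$ contributes

$$\int\langle f'v_r,v_r\rangle+\big\langle\big(\lambda^2f'-\Lambda^2(r^{-2}f)'\big)v,v\big\rangle\,dr.$$

Here
$$\lambda^2f'-\Lambda^2(r^{-2}f)'\ge\lambda\Lambda r^{-2}(f^2+1-f)\ge\tfrac34\lambda\Lambda r^{-2}.$$

So it suffices to show that every other term is $O(\lambda N)$.

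The source $F$ contributes $O(\lambda\|u\|\|F\|)$. The commutator with $\zeta$ contributes $O(\min(1,\lambda)(1+\lambda)N)$ by (3.3). For the term with $c_d$, use $|(r^{-2}f)'|\le2\lambda r^{-2}$. Finally, $G$ contributes

$$\int\langle[G,f]v_r,v\rangle-\langle(fG)'v,v\rangle\,dr.$$

We have $[E,f]=-\lambda r(\lambda r+\Lambda)^{-1}[E,\Lambda](\lambda r+\Lambda)^{-1}$, and $[E,\Lambda]$ has order two. Hence $\|[E,f]\|\lesssim\lambda r$ and $\|\Lambda^{-1}[E,f]\|\lesssim1$. Also
$$|\langle(fG)'v,v\rangle|\lesssim r^{-4}\|\Lambda v\|\|\Lambda fv\|.$$
The integrand is thus $O\big(r^{-2}\mathcal D\min(\mathcal D,\lambda\|v\|)\big)$. By (3.5) its integral is $O(\lambda N)$, both for $\lambda\ge1$ and for $\lambda\le1$. ∎

Let $\chi\in C_c^\infty(M)$ and $\tilde\chi\in C_c^\infty(\{r>R_1\})$. Kato's theory gives, for $\sigma=0,1$,

$$\int\|\chi e^{-itP}\Pi_kf\|_{H^\sigma}^2dt\lesssim(k+1)2^{(2\sigma-1)k}\|f\|^2, \tag{3.6}$$

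$$\int\|\tilde\chi e^{-itP}\Pi_kf\|_{H^\sigma}^2dt\lesssim2^{(2\sigma-1)k}\|f\|^2. \tag{3.7}$$

The case $\sigma=1$ follows from $\sigma=0$, applied to $\Pi_kf$ and $P\Pi_kf$, by local ellipticity.

If $m_k=2^k$ or $m_k=2^k/(k+1)$, Schur's test gives

$$\sum_km_k\Big\|\Pi_k\sum_lg_l\Big\|^2\lesssim\sum_lm_l\big(\|g_l\|^2+4^{-l}\|g_l\|_{H^1}^2\big). \tag{3.8}$$

Let $\|u\|_{\mathcal X}^2$ be the sum of $\|\tilde\chi u\|_{H^{1/2}}^2$ and the integral in Lemma 3.2. Then Lemma 3.2, (3.7) and (3.8) give

$$\int_{\mathbb R}\|e^{-itP}f\|_{\mathcal X}^2\,dt\lesssim\|f\|^2. \tag{3.9}$$

## 4. Reduction to logarithmic windows

Let $I_{k,n}=\delta_0h_k[n,n+1)$. Group these intervals into consecutive windows $J_{k,j}$, each made of $\lceil\varepsilon(k+1)\rceil$ intervals. For large $k$ we have $|J_{k,j}|\le\varepsilon h\log(1/h)$. On $\mathcal H=\bigoplus_{k,j}L^2(M)$ define

$$S_Q(t)(f_{k,j})=\sum_{k,j}\mathbf 1_{J_{k,j}}(t)\,Q\varphi_ke^{-itP}f_{k,j}.$$

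This family is bounded, by almost orthogonality in $k$.

**Proposition 4.1.** *Assume (R). Suppose that every $\chi_1\in C_c^\infty(M)$ is a finite sum of operators $Q$ for which $S_Q$ is good, with a common $\varepsilon>0$. Then $e^{-itH}$ is good.*

*Proof.* **The potential.** Use Duhamel's formula and write $V=\langle r\rangle^{-3/2}\cdot\langle r\rangle^{3/2}V$. Lemmas 2.1 and 3.1 then reduce the claim to $V=0$. Put $u(t)=e^{-itP}f$.

**The ends.** Given $y_0\in Y$, identify a $\delta$-neighbourhood of $y_0$ with a subset of $S^{d-1}$, so that $\mathfrak h(\infty)$ agrees with the round metric $\mathfrak h_S$ at $y_0$. On $\mathbb R^d$ put

$$\tilde g=dr^2+r^2\tilde{\mathfrak h},\qquad \tilde{\mathfrak h}=\mathfrak h_S+\eta_0(y)\zeta_0(r/R)(\mathfrak h(r)-\mathfrak h_S).$$

Here $\eta_0$ is a cutoff to that neighbourhood, equal to $1$ near $y_0$, and $\zeta_0$ rises from $0$ to $1$ on $[1,2]$. Both $\tilde{\mathfrak h}-\mathfrak h_S$ and $r\partial_r\tilde{\mathfrak h}$ are $O(\delta+1/R)$. So $\operatorname{Hess}r^2\ge\tilde g$ for small $\delta$ and large $R$. Thus $\tilde g$ is a nontrapping scattering metric that agrees with $g$ on a sector around $y_0$. By (T2) and (T1), $e^{-it\tilde P}$ is good. It also satisfies (3.9), with a seminorm $\tilde{\mathcal X}$.

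Cover $Y$ by finitely many such sectors and take a subordinate partition of unity $\eta_i(y)$. Let $\zeta(r)$ equal $1$ near infinity and be supported sufficiently far out. Regarded as a function on the $i$-th model, $\zeta\eta_iu$ satisfies

$$(i\partial_t-\tilde P)(\zeta\eta_iu)=-\eta_i[P,\zeta]u-\zeta[P,\eta_i]u.$$

The first commutator has order one and compact support. The second is $r^{-2}$ times a bounded family of first-order operators on $Y$. With $\tilde\chi=1$ near $\operatorname{supp}\zeta'$, their sum therefore defines a bounded sesquilinear form on $\mathcal X\times\tilde{\mathcal X}$.

By (3.9) on both manifolds, Lemma 2.1 applies to Duhamel's formula, with $\mathcal K$ the Hilbert space defined by $\tilde{\mathcal X}$. Summing over $i$, we find that $\zeta e^{-itP}$ is good.

**The compact part.** Put $\chi=1-\zeta$, $v=\chi u$ and $F=[\chi,P]u=\tilde\chi F$. Let $\chi_1=1$ on $\operatorname{supp}\chi$.

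Choose smooth $\theta_{k,j}$, equal to $1$ on $J_{k,j}$ and supported in its triple, with $|\theta'_{k,j}|\lesssim2^k/(k+1)$. Since $(i\partial_t-P)v=F$,

$$v(t)=S_{\chi_1}(t)\Big(\int_{-\infty}^te^{it'P}\Pi_k\big(\theta_{k,j}'v-i\theta_{k,j}F\big)(t')\,dt'\Big)_{k,j}.$$

Each of the two terms has the form in Lemma 2.1. For the first, take $\mathcal K=\mathcal H$ and

$$\mathcal Z(f_{k,j})=\big(\operatorname{sgn}\theta'_{k,j}\,|\theta'_{k,j}|^{1/2}e^{-itP}f_{k,j}\big)_{k,j},\qquad \mathcal Ff=\big(|\theta'_{k,j}|^{1/2}\Pi_kv\big)_{k,j}.$$

The map $\mathcal Z$ is bounded because $\int|\theta'_{k,j}|\lesssim1$. The map $\mathcal F$ is bounded by (3.6) and by (3.8) with $m_k=2^k/(k+1)$.

For the second, take $\mathcal K=L^2(M)$ and

$$\mathcal Z(f_{k,j})=(1+P)^{1/4}\tilde\chi\sum_{k,j}\theta_{k,j}e^{-itP}\Pi_kf_{k,j},\qquad \mathcal Ff=-i(1+P)^{-1/4}F.$$

Here $\mathcal Z$ is bounded by (3.7), (3.8) and the bounded overlap in $j$. The map $\mathcal F$ is bounded by (3.9). Hence $\chi e^{-itP}$ is good. ∎

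## 5. Proof of Theorem 1(a)

For a unit-speed geodesic $\gamma:[0,\ell]\to M$, let $\Theta_\gamma$ be the absolute determinant of the map $J'(0)\mapsto J(\ell)$ on normal Jacobi fields with $J(0)=0$.

**Lemma 5.1.** *Under (H) there are $c>0$ and an open set $\mathcal U\supset K$ such that the following hold for segments whose lifts lie in $\mathcal U$.*

(i) *Normal Jacobi fields with $J(0)=0$ satisfy $|J(t)|\gtrsim\min(t,1)|J'(0)|$.*

(ii) *Uniformly in $x,y\in M$ and integers $n\ge0$, we have $\sum\Theta_\gamma^{-1/2}\lesssim e^{-cn}$. The sum is over such segments from $y$ to $x$ with $\max(n,\delta_0/2)\le\ell\le n+1$.*

*Proof.* If $K=\emptyset$, take $\mathcal U=\emptyset$. Otherwise regard $E^s$ and $E^u$ as spaces of normal Jacobi data $(J,J')$, and let $\mathcal V=\{J=0\}$.

**Transversality.** We have $E^s\cap\mathcal V=E^u\cap\mathcal V=0$, by Klingenberg's classical argument. A field with $J(0)=0$ that decays exponentially on a half-line, extended by zero, has index form zero. Without conjugate points the index form is nonnegative on $H^1(\mathbb R)$. So the extended field is a minimizer and solves the Jacobi equation, which forces $J'(0)=0$.

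**Cones.** Take a continuous closed cone field $\mathscr C$ around $E^u$, defined near $K$, that avoids $\mathcal V$ and $E^s$. There is $T_0$ such that on $K$, for $T_0\le t\le2T_0$, the map $d\phi_t$ sends nonzero vectors of $\mathscr C\cup\mathcal V$ into the interior of $\mathscr C$ and more than doubles their length. For $t\le 2T_0$, (i) holds on $K$ by compactness.

Both statements persist near $K$. They also persist when the Jacobi equation $J''=-RJ$ is perturbed by small terms linear in $(J,J')$. Iterating, and using $|J|\gtrsim|J'|$ on $\mathscr C$, proves (i), including for such perturbations.

Let $\psi$ be a continuous extension of $\log|\det d\phi_1|_{E^u}|$. Put $\psi_n=\sum_{j<n}\psi\circ\phi_j$ and $\eta=|\mathcal P|/4$. Take $\mathscr C$ thin and $\mathcal U$ small enough that the Jacobian of $d\phi_1$ on each $(d-1)$-plane in $\mathscr C$ is at least $e^{\psi-\eta}$. Then a segment in (ii) with initial point $\rho$ satisfies

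$$\Theta_\gamma\gtrsim e^{\psi_n(\rho)-\eta n}. \tag{5.1}$$

**Separation.** Suppose two such segments from $y$ to $x$ have lengths within $\varepsilon_1$ of each other, and that their lifts are $\varepsilon_1$-close at all integer times. In Fermi coordinates along the first, the second is a graph $w(t)$ with $w(0)=w(\ell)=0$ and
$$w''=-Rw+O(|w|^2+|w'|^2).$$
So $w$ solves an $O(\varepsilon_1)$ linear perturbation of the Jacobi equation. For small $\varepsilon_1$, the perturbed form of (i) gives $w=0$, and the segments coincide.

**Counting.** Take $\varepsilon_2<\varepsilon_1/4$ so small that $\psi$ varies by at most $\eta$ on $2\varepsilon_2$-balls. By the definition of pressure, there are $m$ and a maximal $(m,\varepsilon_2)$-separated set $E\subset K$ with
$$\sum_{\rho\in E}e^{-\psi_m(\rho)/2}\le e^{-2\eta m}.$$
Shrink $\mathcal U$ so that it is covered by the open $(m,2\varepsilon_2)$-Bowen balls centred on $E$.

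Code a segment by balls containing it at the times $0,m,2m,\dots$ up to $n$. By separation, each code arises from $O(1)$ segments. With (5.1), the sum in (ii) is therefore $O(e^{\eta n}e^{-2\eta n})$. ∎

Every $\rho\in S^*M$ has a neighbourhood $\mathcal O$ such that each orbit segment of length at least $\delta_0/2$ with both ends in $\mathcal O$ lies in $\mathcal U$. Suppose not. Then there are such segments whose ends tend to $\rho$ and which contain points $\rho_n\notin\mathcal U$. By convexity of the ends of $M$, they stay in a fixed compact set, so we may assume $\rho_n\to\rho_\infty\notin K$. Repeating each segment periodically gives pseudo-orbits in that compact set with jumps tending to zero. So $\rho_\infty$ has a bounded orbit, a contradiction.

Write $\chi_1$ as a finite sum of operators $Q$, each microsupported in the cone over such a set $\mathcal O$.

**Lemma 5.2.** *For these $Q$ and small $\varepsilon$,*
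$$|K_k(hs_1,x,y)|\lesssim h^{-d/2}e^{-c|s_1|},\qquad \delta_0\le|s_1|\le\varepsilon\log(1/h).$$

*Proof.* By taking adjoints we may assume $s_1>0$. Put $B=U(-s_1)Q\varphi_kU(s_1)\varphi_kQ^*$. The kernel equals $AU(s_1)B\delta_y+O(h^\infty)$.

Let $\Omega$ be the open set of $\xi\in T_y^*M$ with $1/4<|\xi|<4$ such that $(y,\xi)$ and $\Phi_{s_1}(y,\xi)$ both lie over $\mathcal O$. By Egorov's theorem, modulo $O(h^\infty)$,
$$B\delta_y=(2\pi h)^{-d}\int e^{i(x-y)\cdot\xi/h}b(\xi)\,d\xi,$$
where $b$ is supported in $\Omega$ and $\partial^\alpha b=O(h^{-C\varepsilon|\alpha|})$.

Let $\kappa_s(\xi)$ be the base point of $\Phi_s(y,\xi)$. For $\xi\in\Omega$ and $\delta_0\le s\le s_1$, Lemma 5.1(i) gives $\|(d\kappa_s)^{-1}\|\lesssim1$. Also $\partial^\alpha\kappa_s=O(e^{C|\alpha|s})$. The Jacobian $D_s=|\det d\kappa_s|$ is comparable to $s\Theta_\gamma$, where $\gamma$ is the corresponding geodesic of length $2s|\xi|$.

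Consider

$$v(s,x)=h^{-d/2}\sum_{\xi\in\Omega:\ \kappa_s(\xi)=x}e^{is|\xi|^2/h}D_s(\xi)^{-1/2}b(s,\xi). \tag{5.2}$$

By the short-time parametrix and stationary phase, $U(\delta_0)B\delta_y$ has this form modulo $O(h^\infty)$. Its amplitude has the same support property and derivative bounds as $b$.

By Gauss's lemma the phase solves the eikonal equation. The Schrödinger equation for (5.2) then reduces to

$$\partial_sb=ih\,D_s^{1/2}\Delta_{\kappa_s^*g}\big(D_s^{-1/2}b\big).$$

Solve this by iteration, starting at $s=\delta_0$. Each step preserves the support and gains $h^{1-C\varepsilon}$. After finitely many steps we obtain a bounded amplitude and an error in the equation of size $O(h^L)$ in $L^1(M)$, with $L$ as large as we wish. Here we use that summing over the sheets of a local isometry contracts $L^1$.

By Sobolev embedding, $\|AU(s)\|_{L^1\to L^\infty}\lesssim h^{-C}$. So the error is negligible in Duhamel's formula. Also $\|Av\|_\infty\lesssim\|v\|_\infty$. The geodesics in (5.2) at $s=s_1$ have length comparable to $s_1$, so Lemma 5.1(ii) gives $\|v(s_1)\|_\infty\lesssim h^{-d/2}e^{-cs_1}$. ∎

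With $t=hs_1$, the bound in Lemma 5.2 is $|t|^{-d/2}|s_1|^{d/2}e^{-c|s_1|}$. This is summable over $s_1=2^kt$. The finitely many small $k$ have bounded kernels and bounded windows. Together with (2.2), we obtain

$$\sum_{k:\ |t|\le|J_{k,0}|}|K_k(t,x,y)|\lesssim|t|^{-d/2}.$$

Thus $S_Q$ is dispersive. Theorem 1(a) follows from (T1) and Proposition 4.1. ∎

**Proof of Corollary 2.** We follow [Ho1]. Let $F\in C_c^\infty(T^*M)$ be real, and let $\gamma_h$ be its anti-Wick quantization, defined with charts. Interpolating the trace and operator norms gives $\|\gamma_h\|_{\mathfrak S^\beta}\lesssim h^{-d/\beta}\|F\|_\beta$.

By Egorov's theorem and the trace formula, $(2\pi h)^d$ times the density of $U(s)\gamma_hU(-s)$ converges in distributions to $\int F\circ\Phi_{-s}\,d\xi$. By Theorem 1(a), its $L^{q/2}_sL^{p/2}_x$ norm is $O(h^{d-2/q-d/\beta}\|F\|_\beta)$. The exponent vanishes for $\beta=2p/(p+2)$. Weak lower semicontinuity and density finish the proof. ∎

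## 6. Proof of Theorem 1(b)

Now let $Q$ be a cutoff function in one chart. Put $p_0=2d/(d-1)$, so that $(4,p_0)$ is admissible, and define

$$E_{k,n}f(t)=\mathbf 1_{I_{k,n}}(t)\,Q\varphi_ke^{-itP}f.$$

We shall show that $E_{k,n+l}E_{k,n}^*$ is exponentially small in $|l|$ within each window.

### A refined Strichartz inequality

Fix a Schwartz function $\omega$ with $\hat\omega$ compactly supported, such that $\{e^{im\cdot y}\omega(y-n)\}_{m,n\in\mathbb Z^d}$ is a Parseval frame. A *packet* of width $w$ and centre $(x_0,\xi_0)$ is

$$g=w^{-d/2}e^{ix\cdot\xi_0/h}\,\omega\big((x-x_0)/w\big),\qquad h\le w\le h^{1/2},\quad|\xi_0|\le C.$$

**Lemma 6.1.** *Let $\|f\|\le1$, and let $\nu$ be the supremum of $|\langle Ae^{-itP}f,g\rangle|$ over $t\in I_{k,n}$ and all packets $g$. Then, for some fixed $\theta\in(0,1)$,*
$$\|E_{k,n}f\|_{L^4L^{p_0}}\lesssim(\nu+h)^\theta.$$

The proof follows the scheme of [JKV, Ja]. It uses the following special case of Lee's bilinear theorem [Le], which was applied to logarithmic-time estimates in [BHS].

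**Lee's theorem.** Let $T_iF(T,y)=\int e^{i\lambda\Psi(T,y,\xi)}a_i(T,y,\xi)F(\xi)\,d\xi$ for $i=1,2$. Suppose that:

- the amplitudes are supported in a fixed compact set, and their $\xi$-supports are at distance at least $1/2$;
- $\partial_T\Psi=\mathfrak q(T,y,\partial_y\Psi)$, where the Hessian of $\mathfrak q$ in its last variable is uniformly negative definite;
- $\partial^2_{y\xi}\Psi$ is sufficiently close to the identity.

Then, with $p_1=(d+3)/(d+1)$ and any $\eta>0$,
$$\|T_1F_1\,T_2F_2\|_{L^{p_1}}\lesssim\lambda^{-(d+1)/p_1+\eta}\|F_1\|_2\|F_2\|_2,$$
uniformly for phases and amplitudes bounded in $C^\infty$.

*Proof of Lemma 6.1.* Let $u=E_{k,n}f$.

**Step 1.** We claim that for every interval $J\subset I_{k,n}$,

$$\int_J\|u(t)\|_{p_0}\,dt\lesssim m|J|^{3/4},\qquad m=(\nu+h)^c. \tag{6.1}$$

Translate time so that $J=[0,\delta_0w^2]$, and suppose first that $w\ge h$. Put $\vartheta=w^2/h\le1$ and $\lambda=w^2/h^2\ge1$. Rescale by $t=w^2T$ and $x=\vartheta y$, preserving spatial $L^2$ norms.

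Discarding the remainder, (2.1) becomes an oscillatory integral with large parameter $\lambda$ and phase
$$\Psi_\vartheta(T,y,\xi)=\vartheta^{-1}\Psi(\vartheta T,\vartheta y,\xi).$$
The function $\Psi_\vartheta-y\cdot\xi$ has uniformly bounded derivatives and vanishes at $T=0$.

Expand the rescaled $Af$ in the frame at scale $\lambda^{-1/2}$. In the original variables this frame consists of packets of width $w$. We get $u=\sum c_zu_z$, summed over $z=(y_z,\xi_z)\in\lambda^{-1/2}\mathbb Z^{2d}$ with $|\xi_z|\le C$. The coefficients satisfy $\sum|c_z|^2\lesssim1$ and $|c_z|\le\nu$.

Integration by parts shows that $u_z(T)$ is an $L^2$-normalized Schwartz packet at scale $\lambda^{-1/2}$. Its centre $(y_z(T),\xi_z(T))$ is the image of $z$ under the canonical transformation generated by $\Psi_\vartheta(T)$. That transformation has differential $I+O(\delta_0)$.

Let $D_0$ be large. Make a Whitney decomposition of the pairs $(z,z')$ in $u^2$, using dyadic phase-space cubes of side $\sigma=D\lambda^{-1/2}$ with $D\ge D_0$. Put $\Xi=\lambda^{d/(2p_1')}$.

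*Pairs in equal or adjacent cubes of the smallest size.* There are $O(D_0^{2d})$ differences $z-z'$. For each difference, the functions $\lambda^{-d/4}u_zu_{z'}$ are packets centred at the separated points $(y_z(T),2\xi_z(T))$, with constants polynomial in $D_0$. They are therefore almost orthogonal. The total contribution has $L^2$ norm $O(D_0^C\lambda^{d/4}\nu)$ and $L^1$ norm $O(D_0^C)$. So its $L^{p_1}$ norm is $O(\Xi D_0^C\nu^{2/p_1'})$.

*Nonadjacent cubes $B,B'$ with adjacent parents.* Write $u_B=\sum_{z\in B}c_zu_z$. We show that

$$\|u_Bu_{B'}\|_{L^{p_1}}\lesssim\Xi D^{-1/(d+3)}\|c\|_{\ell^2(B)}\|c\|_{\ell^2(B')}. \tag{6.2}$$

If the cubes are separated in position, their packets stay $\sigma/2$ apart for $0\le T\le\delta_0$. Then (6.2) follows from rapid decay.

Otherwise they are separated in frequency, and $\sigma\lesssim1$. Fix $z_0=(y_0,\xi_0)\in B$ and substitute $y=y_{z_0}(T)+\sigma y'$, $\xi=\xi_0+\sigma\xi'$. By rapid decay we may restrict to $|y'|\le C$, with an error $O(D^{-\infty})$ times the right side of (6.2). Up to unimodular factors, the new integrals have large parameter $\lambda\sigma^2=D^2$ and phase

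$$\sigma^{-2}\big[\Psi_\vartheta(T,y,\xi)-\Psi_\vartheta(T,y,\xi_0)-\sigma y_0\cdot\xi'\big].$$

This phase is bounded in $C^\infty$, because $\partial_\xi\Psi_\vartheta(T,y_{z_0}(T),\xi_0)=y_0$. Its mixed Hessian is $I+O(\delta_0)$. By the eikonal equation, the associated $\mathfrak q$ has Hessian $-2(g^{ij})$.

Lee's theorem therefore applies. After undoing the substitution, it gives the factor
$$\Xi D^{d-(d+2)/p_1+2\eta}=\Xi D^{-2/(d+3)+2\eta},$$
which proves (6.2).

Each cube has $O(1)$ partners. Summing (6.2) and adding the first contribution gives
$$\|u^2\|_{L^{p_1}}\lesssim\Xi\big(D_0^C\nu^{2/p_1'}+D_0^{-1/(d+3)}\big).$$
Optimizing in $D_0$ gives $\|u^2\|_{L^{p_1}}\lesssim\Xi\nu^c$.

Since $d\ge3$, we have $1<p_0/2\le p_1$. Interpolation with $\|u^2\|_{L^1}\lesssim1$ gives $\|u^2\|_{L^{p_0/2}}\lesssim\lambda^{1/2}\nu^c$. In the original variables, the mean of $\|u(t)\|_{p_0}$ over $J$ is thus $O(w^{-1/2}m)$, after decreasing $c$. This is (6.1).

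If $w<h$, use the expansion with $\lambda=1$ at each time. It gives $\|u(t)\|_\infty\lesssim h^{-d/2}(\nu+h)$, hence $\|u(t)\|_{p_0}\lesssim h^{-1/2}(\nu+h)^{1/d}$. Again (6.1) follows.

**Step 2.** Let $G(t)=\|u(t)\|_{p_0}$. By (2.2) and the $TT^*$ argument, for $\eta\ge0$,

$$\Big(\int\eta G\Big)^2\lesssim\iint\eta(t)\eta(t')|t-t'|^{-1/2}\,dt\,dt'.$$

The Hardy–Littlewood–Sobolev inequality in Lorentz spaces gives $\|G\|_{L^{4,2}}\lesssim1$.

Now take $\eta=\mathbf 1_\Omega$ with $\Omega=\{G>a\}$. By (6.1), $|\Omega\cap J|\lesssim(m/a)|J|^{3/4}$. Hence

$$\int_\Omega|t-t'|^{-1/2}dt'\lesssim\inf_{\tau>0}\Big(\frac ma\tau^{1/4}+\tau^{-1/2}|\Omega|\Big)\lesssim(m/a)^{2/3}|\Omega|^{1/3}.$$

It follows that $a^4|\Omega|\lesssim m$. Finally,
$$\|G\|_4^4\lesssim\|G\|_{L^{4,2}}^2\|G\|_{L^{4,\infty}}^2\lesssim m^{1/2}.\qquad∎$$

### Packets do not refocus

Below, $\mathcal M$ denotes a factor $O(h^{-C\varepsilon})$, where $C$ is independent of $\varepsilon$ and may change from line to line.

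**Lemma 6.2.** *Let $b$ be a real symbol on $T^*\mathbb R^d$ with $\partial^\alpha b=O(h^{-C\varepsilon|\alpha|})$. Let $l$ be real and affine with $|\nabla l|=1$. Let $B,L,G$ be the Weyl quantizations of $b$, $l$ and $\{b,l\}$. If $\|v\|\lesssim1$ and $\|Bv\|\lesssim\sigma_2$, then for every $\sigma_1>0$*

$$\|\langle L/\sigma_1\rangle^{-1}Gv\|^2\lesssim\frac{\sigma_1\sigma_2}h\|Gv\|+\mathcal M\Big(\sigma_1+\sigma_2+\frac h{\sigma_1}\Big).$$

*Proof.* We have $G=\frac ih[B,L]$, $\|G\|\le\mathcal M$, and $\|[G,L]\|+\|[B,G]\|\le\mathcal Mh$. Put $Z=\arctan(L/\sigma_1)$. The first two derivatives of $\arctan$ have integrable Fourier transforms, so the usual commutator expansion gives

$$\|[G,Z]\|\le\frac{\mathcal Mh}{\sigma_1},\qquad\frac ih[B,Z]=\sigma_1^{-1}G\langle L/\sigma_1\rangle^{-2}+O\Big(\frac{\mathcal Mh}{\sigma_1^2}\Big).$$

Therefore

$$\frac ih\langle[B,ZG]v,v\rangle=\sigma_1^{-1}\|\langle L/\sigma_1\rangle^{-1}Gv\|^2+O(\mathcal M+\mathcal Mh\sigma_1^{-2}).$$

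On the other hand,
$$|\langle[B,ZG]v,v\rangle|\le\|Bv\|\big(\|ZGv\|+\|GZv\|\big)\lesssim\sigma_2\big(\|Gv\|+\mathcal Mh/\sigma_1\big).$$
Combining the two displays proves the lemma. ∎

**Lemma 6.3.** *Assume (E). For small $\varepsilon$, all packets $g_1,g_2$, and $1\le|s|\le\varepsilon\log(1/h)$,*
$$|\langle AU(s)A^*g_2,g_1\rangle|\lesssim e^{-c|s|}.$$

*Proof.* Let $g_i$ have width $w_i$ and centre $z_i$. We may assume that the centres lie in a fixed bounded set, since otherwise the left side is $O(h^\infty)$. Put $v=AU(s)A^*g_2$. Let $\Sigma$ be the compact microsupport of $A$, which avoids the zero section.

Let $l_i$ be one of the $2d$ coordinates $(x,\xi)$ minus its value at $z_i$. Then $\|l_i^wg_i\|\lesssim w_i$ for a position coordinate, and $\|l_i^wg_i\|\lesssim h/w_i$ for any coordinate.

Take a real cutoff $a_1$ over the chart, equal to $1$ near $\Sigma$, and put
$$b=a_1\cdot\big((a_1l_2)\circ\Phi_{-s}\big).$$
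Egorov's theorem gives $\|b^wv\|\lesssim\|l_2^wg_2\|+\mathcal Mh$. Where both cutoffs are locally $1$, the brackets $\{b,l_1\}$ run, up to sign, through the entries of $d\Phi_{-s}$.

By homogeneity, $\xi\cdot\partial_\xi(x\circ\Phi_{-s})$ equals $-s$ times the velocity at $\Phi_{-s}(x,\xi)$. So the position–position brackets $c_{ij}=\partial_{\xi_i}(x^j\circ\Phi_{-s})$ satisfy

$$\sum_{i,j}c_{ij}^2\gtrsim s^2\ge1 \tag{6.3}$$

on that set, whether or not there are conjugate points.

**Case 1: $\min(w_1,w_2)\le h^{3/4}$.** Taking adjoints if necessary, assume $w_1\le h^{3/4}$. Use position coordinates, with $\sigma_1=h^{3/4}$ and $\sigma_2=h^{1/2}$. Let $L_i$ and $G_{ij}$ be the corresponding operators in Lemma 6.2. That lemma gives
$$\|\langle L_i/\sigma_1\rangle^{-1}G_{ij}v\|\le\mathcal Mh^{1/8}.$$

Let $a_2=1$ near $\Sigma$ be supported where $a_1$ is locally $1$. Let $Y_{ij}$ be the Weyl quantization of $a_2\,(a_2\circ\Phi_{-s})\,c_{ij}/\sum c_{ab}^2$. By (6.3) and the symbol calculus,
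$$v=\sum Y_{ij}G_{ij}v+O(\mathcal Mh),\qquad \|\langle L_i/\sigma_1\rangle Y_{ij}g_1\|\le\mathcal M.$$
Hence $|\langle v,g_1\rangle|\le\mathcal Mh^{1/8}$.

**Case 2: $w_1,w_2\ge h^{3/4}$.** Now $g_2$ is concentrated within $O(h^{1/4})$ of $z_2$ in phase space. By Egorov's theorem,
$$Gv=\Lambda v+O(\mathcal Mh^{1/4}),\qquad \Lambda=\{b,l_1\}(\Phi_sz_2).$$
For the same reason $\|v\|\le\mathcal Mh^{1/4}$ unless both $z_2$ and $\Phi_sz_2$ lie in $\Sigma$. We assume they do.

Suppose that $|\Lambda|\gtrsim1$ and that $\|l_i^wg_i\|\lesssim\sigma_i$, with $h^{3/4}\le\sigma_i\le h^{1/4}$. Then Lemma 6.2 gives

$$|\langle v,g_1\rangle|^2\lesssim\frac{\sigma_1\sigma_2}{h|\Lambda|}+\mathcal Mh^{1/4}.$$

We apply this twice. By (6.3) we can choose position coordinates with $|\Lambda|\gtrsim1$ and $\sigma_i=w_i$. By (E) we can choose coordinates with $|\Lambda|\gtrsim e^{c|s|}$ and $\sigma_i=h/w_i$. Thus

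$$|\langle v,g_1\rangle|^2\lesssim\min\Big(\frac{w_1w_2}h,\ \frac{h\,e^{-c|s|}}{w_1w_2}\Big)+\mathcal Mh^{1/4}\le e^{-c|s|/2}+\mathcal Mh^{1/4}.$$

In both cases the claim follows, because $\mathcal Mh^{1/8}\lesssim h^\varepsilon\le e^{-|s|}$ for small $\varepsilon$. ∎

### Conclusion

Let $I_{k,n}$ and $I_{k,n+l}$ lie in the same window, and let $\|F\|_{L^{4/3}L^{p_0'}}\le1$. For $t\in I_{k,n+l}$ and a packet $g$,

$$|\langle Ae^{-itP}E_{k,n}^*F,g\rangle|\le\|E_{k,n}e^{itP}A^*g\|_{L^4L^{p_0}}\lesssim e^{-c|l|}$$

by Lemmas 6.1 and 6.3. For bounded $l$ this is just the short-time Strichartz estimate. Applying Lemma 6.1 again, now to $E_{k,n}^*F$, gives

$$\|E_{k,n+l}E_{k,n}^*\|_{L^{4/3}L^{p_0'}\to L^4L^{p_0}}\lesssim e^{-c|l|}. \tag{6.4}$$

Write $S_QS_Q^*=\sum_{l\in\mathbb Z}T_l$. Here $T_l$ is the sum of $E_{k,n+l}E_{k,n}^*$ over all $(k,n)$ for which the two intervals lie in the same window. We bound $T_l$ in two ways.

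**A Schatten bound.** The family $S^\flat(f_{k,n})=\sum E_{k,n}f_{k,n}$ is dispersive by (2.2). We have $T_l=S^\flat\tau_l(S^\flat)^*$, where $\tau_l$ is a partial shift of the indices. Choose $\beta<\beta_0<\beta_*$. By (T1) and Hölder's inequality for Schatten norms,

$$\|WT_l\overline W\|_{\mathfrak S^{\beta_0'}}\lesssim\|W\|_{L^{\tilde q}L^{\tilde p}}^2, \tag{6.5}$$

uniformly in $l$. Likewise, by [KT], $T_l:L^{q'}L^{p'}\to L^qL^p$ is uniformly bounded for every admissible pair, including the two extreme ones.

**An operator bound with decay.** For fixed $k$, (6.4) sums over $n$ because the intervals are disjoint. There are Fourier multipliers $\Delta_k$ in the chart, localizing to $|\xi|\sim2^k$, with $\Delta_kQ\varphi_k=Q\varphi_k+O(h^\infty)$. The scalar Littlewood–Paley inequalities and Minkowski's inequality give

$$\Big\|\sum_k\Delta_kG_k\Big\|_{L^4L^{p_0}}^2\lesssim\sum_k\|G_k\|_{L^4L^{p_0}}^2,\qquad\sum_k\|\Delta_kF\|_{L^{4/3}L^{p_0'}}^2\lesssim\|F\|_{L^{4/3}L^{p_0'}}^2.$$

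So (6.4) also sums over $k$. The remainders contribute $O(e^{-c|l|})$, since only $k$ with $k+1\gtrsim|l|$ occur.

Interpolating with the extreme admissible pairs gives $\|T_l\|_{L^{q'}L^{p'}\to L^qL^p}\lesssim e^{-c|l|}$ for our pair $(q,p)$. By Hölder's inequality,

$$\|WT_l\overline W\|_{L^2\to L^2}\lesssim e^{-c|l|}\|W\|_{L^{\tilde q}L^{\tilde p}}^2. \tag{6.6}$$

Since $\beta'>\beta_0'$, (6.5) and (6.6) imply $\|WT_l\overline W\|_{\mathfrak S^{\beta'}}\lesssim e^{-c'|l|}\|W\|^2$. Summing over $l$ shows that $S_Q$ is good. Proposition 4.1 completes the proof of Theorem 1(b). ∎
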